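# Abstract local class field theory and cyclic generation of the 7-torsion of the Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chipchakov proved that strictly primarily quasilocal fields admit local class field theory. He proved the converse assuming that the $p$-torsion of the Brauer group is generated by cyclic algebras of degree $p$. This assumption was known to hold for all fields only when $p\le 5$. We prove it for $p=7$, answering a problem posed by Auel, Brussel, Garibaldi and Vishne. For every prime $p$, we also characterize the fields with local $p$-class field theory, and prove their reciprocity law, without any assumption of cyclic generation. This last result excludes only the case where $p\geq 11$ and the maximal pro-$p$ Galois group is $\mathbb Z_p$.

## 1. Introduction

Let $E$ be a field and $p$ a prime. Write $E(p)$ for the maximal $p$-extension of $E$, and put $P(E)=\{p: E(p)\ne E\}$. Write $N(M/E)$ for a norm group and $\operatorname{Br}(M/E)$ for a relative Brauer group. For an abelian group $A$, let $A[n]$ be its $n$-torsion and $A_p$ its $p$-primary part.

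We use the terminology of [Ch]. The field $E$ *admits local class field theory* (LCFT) if the map $M\mapsto N(M/E)$ is injective on finite abelian extensions and satisfies

$$N(M_1M_2/E)=N(M_1/E)\cap N(M_2/E),\tag{1}$$

$$N(M_1\cap M_2/E)=N(M_1/E)\,N(M_2/E).\tag{2}$$

It *admits local $p$-CFT* if this holds for finite abelian $p$-extensions. It admits LCFT if and only if it admits local $p$-CFT for all $p\in P(E)$.

The field $E$ is *$p$-quasilocal* if every cyclic extension of degree $p$ embeds in every central division $E$-algebra of index $p$. It is *strictly PQL* if it is $p$-quasilocal and $\operatorname{Br}(E)_p\neq0$ for every $p\in P(E)$.

### Previous results

Chipchakov [Ch, Theorems 1.1 and 1.2] proved that strictly PQL fields admit LCFT and satisfy a reciprocity law. He proved that a field with LCFT is strictly PQL if the following holds for every $p$:

> $(\mathrm C_p)$ The group $\operatorname{Br}(E)[p]$ is generated by cyclic algebras of degree $p$.

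Whether $(\mathrm C_p)$ always holds is a question going back to Albert; see [ABGV, §3]. It is known in the following general cases:

- $\operatorname{char}E=p$ (Albert [A, Ch. VII, Theorem 28]);
- $\mu_p\subset E$ (Merkurjev–Suslin [MS]);
- $[E(\mu_p):E]\le3$, and hence $p=2,3$ (Merkurjev [Me]; see also Vishne [V]);
- $p=5$ (Matzri [Ma]).

Belmans and Van den Bergh [BV] recently proved the stronger statement that all division algebras of degree 5 are cyclic. Their argument leaves degree 7 open. The statement $(\mathrm C_7)$ is Problem 3.2 of [ABGV].

### New results

**Theorem A.** *For every field $F$, the group $\operatorname{Br}(F)[7]$ is generated by cyclic algebras of degree $7$.*

*More precisely, suppose that $\operatorname{char}F\ne7$ and that $\alpha\in\operatorname{Br}(F)[7]$ becomes a sum of $r$ symbols of degree $7$ over $F(\mu_7)$. Then $\alpha$ is a sum of at most $9r$ classes of cyclic $F$-algebras of degree $7$.*

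For an abelian extension $M/E$, let $X(M/E)$ be the group of continuous characters $\operatorname{Gal}(M/E)\to\mathbb Q/\mathbb Z$. Let $(\chi,x)\in\operatorname{Br}(E)$ be the class of the cyclic algebra defined by a character $\chi$ and an element $x\in E^*$.

**Theorem B.** *Let $p\in P(E)$, and let $A\subset\operatorname{Br}(E)_p$ be the subgroup of classes that have an abelian splitting field. Consider the following conditions.*

*(i) $E$ admits local $p$-CFT.*

*(ii) $A\ne0$, and $\operatorname{Br}(L/E)=A[p]$ for every cyclic extension $L/E$ of degree $p$.*

*(iii) $A\neq0$, and for every finite abelian $p$-extension $M/E$ the canonical map*
$$r_{M/E}:E^*/N(M/E)\longrightarrow\operatorname{Hom}(X(M/E),A),\qquad x\longmapsto\big(\chi\mapsto(\chi,x)\big),$$
*is an isomorphism.*

*(iv) $E$ is $p$-quasilocal and $\operatorname{Br}(E)_p\neq0$.*

*Then:*

1. *If $p\le7$, all four conditions are equivalent.*
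2. *For every $p$, we have (ii) $\Leftrightarrow$ (iii) $\Rightarrow$ (i). If $\operatorname{Gal}(E(p)/E)\not\cong\mathbb Z_p$, then (i), (ii) and (iii) are equivalent.*
3. *If (ii) holds and $M/E$ is an abelian $p$-extension of finite degree $n$, then $\operatorname{Br}(M/E)=A[n]$. Moreover, $E^*/N(M/E)$ is a direct sum of $\dim_{\mathbb F_p}A[p]$ copies of $\operatorname{Gal}(M/E)$.*

When $\operatorname{Gal}(E(p)/E)\cong\mathbb Z_p$, condition (i) is already known to be equivalent to $\operatorname{Br}(L/E)\ne0$ for the unique cyclic extension $L$ of degree $p$ [Ch, Remark 3.4(i)].

Theorem B gives the following strengthening of the converse in [Ch, Theorem 1.1].

**Corollary C.** *Let $E$ admit LCFT. Then $E$ is strictly PQL if and only if, for every $p\in P(E)$ with $p\ge11$, every central division $E$-algebra of index $p$ has an abelian splitting field. When $\operatorname{Gal}(E(p)/E)\cong\mathbb Z_p$, this splitting field is required to have degree $p$.*

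Thus the hypothesis $(\mathrm C_p)$ disappears at $p=7$. At larger primes, outside the procyclic case, it is weakened to the existence of abelian splitting fields, and the reciprocity law follows from the LCFT axioms alone.

We do not prove that LCFT implies $p$-quasilocality unconditionally for $p\ge11$. Nor do we prove that every division algebra of degree 7 is cyclic.

Standard facts about symbols, cyclic algebras and corestriction can be found in [GS], and those about Tate cohomology in [Se].

## 2. Proof of Theorem A

By Albert's theorem we may assume $\operatorname{char}F\ne7$. Fix a primitive seventh root of unity $\zeta$, and put $K=F(\zeta)$. In this section a *cyclic class* means a class $(\chi,x)\in\operatorname{Br}(F)$ with $7\chi=0$. Every multiple of a cyclic class is a cyclic class.

### 2.1. Symbols

Over a field containing $\zeta$, let $(x,y)=(x,y)_\zeta$ denote the class of the symbol algebra of degree 7. The symbol is bimultiplicative, is killed by 7, and satisfies $(x,1-x)=0$. Since $-1$ is a seventh power, we also have $(-1,x)=(x,x)=0$ and $(x,y)=-(y,x)$. The relation $(x/y,1-x/y)=0$ gives

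$$(x/y,\;x-y)=(x,y)\qquad(x\ne y).\tag{3}$$

For $x,y\in K^*$, put
$$[x,y]=\operatorname{cor}_{K/F}(x,y)\in\operatorname{Br}(F)[7].$$
These classes have two basic properties.

**(S1)** If $x\in F^*$, then $[x,y]$ is a cyclic class.

Indeed, $(x,y)=(\chi,x)$ for a Kummer character $\chi$ of $K$. The projection formula gives $[x,y]=(\operatorname{cor}\chi,x)$.

**(S2)** If $\gamma\in\operatorname{Gal}(K/F)$ and $\gamma\zeta=\zeta^k$, then $[\gamma x,\gamma y]=k[x,y]$.

Indeed, the $\gamma$-conjugate of $(x,y)_\zeta$ is $(\gamma x,\gamma y)_{\zeta^k}$. Replacing one standard generator of a symbol algebra by its $k$-th power shows that
$$(u,v)_\zeta=(u^k,v)_{\zeta^k}=k(u,v)_{\zeta^k}.$$
Hence $(\gamma x,\gamma y)=k\cdot\gamma(x,y)$, and conjugate classes have the same corestriction.

Let $\alpha\in\operatorname{Br}(F)[7]$. By the Merkurjev–Suslin theorem, $\alpha_K$ is a sum of symbols. Also $\operatorname{cor}_{K/F}\alpha_K=[K:F]\alpha$, and $[K:F]$ divides 6. It therefore suffices to prove:

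$$\text{every class }[x,y]\text{ is a sum of at most nine cyclic classes.}\tag{4}$$

The first lemma is the argument behind Merkurjev's result [Me].

**Lemma 1.** *Let $K'/k$ be a field extension of degree at most $3$.*

*(a) If $x\in K'\setminus k$, every $y\in K'^*$ has the form $(c_0+c_1x)/(c_2+c_3x)$ with $c_i\in k$.*

*(b) If $\zeta\in K'$, every symbol over $K'$ is a sum of at most three symbols with first entry in $k^*$.*

*Proof.* The elements $1,x,y,xy$ are linearly dependent over $k$, while $1,x$ are independent. This proves (a).

For (b), consider $(x,y)$ with $x\notin k$. If $c_0c_1\ne0$, then
$$(x,c_0+c_1x)=(x,c_0)-(-c_1/c_0,\;1+c_1x/c_0).$$
If one of $c_0,c_1$ is zero, the left side is $(x,c)$, where $c$ is the other one. Apply this to the numerator and denominator in (a), and combine the two terms of the form $(x,c)=(c,x^{-1})$. ∎

Lemma 1 and (S1) prove (4) when $[K:F]\le3$.

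For the remaining case we need another symbol identity. Put
$$q(z)=\frac{(1+z)^2}{z}=z+2+z^{-1}.$$
The use of $z+z^{-1}$ is in the spirit of Rowen and Saltman's treatment of dihedral algebras [RS].

**Lemma 2.** *In a field containing $\zeta$, let $n,m\notin\{0,-1\}$. Then $(n,m)=(q(n)/q(m),h)$ for some $h\ne0$.*

*Proof.* If $n=m^{\pm1}$, take $h=1$. Otherwise put $u=(1+n)/(1+m)$ and $S=(1+n,1+m)$. By (3) and the Steinberg relation,
$$(n/m,\,n-m)=(n,m),\qquad (u,\,n-m)=S,\qquad(nm,\,1-nm)=0.$$
Since $(1+n)-n(1+m)=1-nm$ and $(1+n,n)=0$, formula (3) also gives
$$(u/n,\,1-nm)=S.$$
Now $q(n)/q(m)=u^2\cdot m/n=(u/n)^2\cdot nm$. Therefore
$$\big(q(n)/q(m),\,1-nm\big)=2S,\qquad \big(q(n)/q(m),\,n-m\big)=2S-(n,m).$$
Take $h=(1-nm)/(n-m)$. ∎

### 2.2. An identity in the cubic subfield

Assume from now on that $[K:F]=6$. Define $\sigma,\tau\in\operatorname{Gal}(K/F)$ by $\sigma\zeta=\zeta^2$ and $\tau\zeta=\zeta^{-1}$. Let $F_2=K^\sigma$ and $F_3=K^\tau$ be the subfields of degrees 2 and 3 over $F$.

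Put $a=\zeta+\zeta^{-1}$. Then $1,a,a^2$ is a basis of $F_3/F$, and
$$a^3=-a^2+2a+1,\qquad a^4=3a^2-a-1.$$
The conjugates of $a$ are $b:=\sigma a=a^2-2$ and $\sigma^2a=1-a-a^2$. Define
$$\rho=2a^2-a,\qquad g=a^2+3a-3.$$
Then $\rho\notin F$ and $g\ne0$. We have $\sigma\rho=8-2a-3a^2$ and $\sigma^2\rho=a^2+3a+3$. Multiplying out gives

$$\sigma\rho-\rho=8-a-5a^2=gb,\qquad \sigma^2\rho-\rho=3+4a-a^2=g(a^2+a).\tag{5}$$

Similarly, $g^2=7(2-a)$ and $g(2-a)=7(a-1)$, so

$$g^3=49(a-1).\tag{6}$$

Finally, in $F_3[Y]$ we have

$$(Y-a)(Y^2+Y-b)+(a-1)(Y+1)(Y+1+a)=Y^3.\tag{7}$$

Indeed, the coefficients of $Y^2$, $Y$ and $1$ on the left are
$$(1-a)+(a-1),\qquad -a-b+(a-1)(a+2),\qquad a^3+a^2-2a-1,$$
and all three vanish.

**Proposition 3.** *Let $t\in F$, and let $m\in F_2^*$ satisfy $m\cdot\tau m=1$. Then $[t-\rho,m]$ is a cyclic class.*

*Proof.* We may assume $m\ne-1$. Then $q(m)=m+\tau m+2\in F^*$. Since $\sigma m=m$, property (S2) gives

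$$[\sigma z,m]=2[z,m]\quad(z\in K^*),\qquad\text{and hence}\qquad [c,m]=0\quad(c\in F^*).\tag{8}$$

Put $\ell=t-\rho$ and $s=\ell/g$. By (5),

$$\ell=gs,\qquad\sigma\ell=g(s-b),\qquad\sigma^2\ell=g(s-a^2-a).\tag{9}$$

Let $y$ be a root of $Y^2+Y-s$, and put
$$P=(y-a)(s-b),\qquad Q=(a-1)(y+1)(y+1+a).$$
By (7), $P+Q=y^3$. Since $(y-a)(y+1+a)=s-a^2-a$, equations (6) and (9) give
$$yPQ=(a-1)\,s(s-b)(s-a^2-a)=\frac{N_{F_3/F}(\ell)}{49}=:f\in F^*.$$
In particular, $y$, $P$ and $Q$ are nonzero. The element $n(y)=P/Q$ is therefore different from $0$ and $-1$, and
$$q(n(y))=\frac{(P+Q)^2}{PQ}=\frac{y^7}{f}.$$
Put $e=(f\,q(m))^{-1}\in F^*$. By Lemma 2,

$$(n(y),m)=(e,h_y)\quad\text{in }\operatorname{Br}(K(y))\tag{10}$$

for some $h_y\in K(y)^*$.

Let $y'=-1-y$ be the other root. If $y\notin K$, apply $\operatorname{cor}_{K(y)/K}$ to (10). If $y\in K$, add the identities (10) for $y$ and $y'$, allowing $y=y'$. In both cases we obtain

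$$(n(y)n(y'),m)=(e,h)\quad\text{in }\operatorname{Br}(K)\tag{11}$$

for some $h\in K^*$.

We have $(y+1)(y'+1)=-s$ and $(y+1+a)(y'+1+a)=(y-a)(y'-a)$. Using (6) and (9) again,
$$n(y)n(y')=-\frac{(s-b)^2}{(a-1)^2s}=-\frac{7^4}{g^7}\cdot\frac{(\sigma\ell)^2}{\ell}.$$
Apply $\operatorname{cor}_{K/F}$ to (11). The factor $g^7$ contributes nothing, and by (8) neither does $-7^4$. Thus
$$[e,h]=2[\sigma\ell,m]-[\ell,m]=3[\ell,m].$$
Hence $[\ell,m]=5[e,h]$, which is cyclic by (S1). ∎

### 2.3. End of the proof

Apply Lemma 1(b) to $K/F_2$. To prove (4), it remains to show that $[z,w]$ is a sum of at most three cyclic classes whenever $z\in K^*$ and $w\in F_2^*$.

Put $m=(w/\tau w)^4$, so that $m\cdot\tau m=1$. Since $w^8=(w\,\tau w)^4m$,
$$[z,w]=[z,(w\,\tau w)^4]+[z,m].$$
The first term is cyclic by (S1).

By (S2), $[\tau z,m^{-1}]=-[z,m]$. Thus $[\tau z,m]=[z,m]$, and so
$$[z,m]=[n,m],\qquad\text{where } n=(z\,\tau z)^4\in F_3^*.$$
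By Lemma 1(a), $n=(c_0+c_1\rho)/(c_2+c_3\rho)$ with $c_i\in F$. The numerator and the denominator each lie in $F^*$ or in $F^*(t-\rho)$ for some $t\in F$. By (8) and Proposition 3, $[n,m]$ is a sum of at most two cyclic classes. This proves (4), and with it Theorem A. ∎

In particular, $\operatorname{Br}(F)_7=0$ if $F^*=F^{*7}$ or if $F$ has no cyclic extension of degree 7. This rules out, for $p=7$, the possible source of noncyclic algebras over $F(p)$ discussed in [MW, §3].

## 3. Two cohomological lemmas

**Lemma 4.** *Let $G\cong(\mathbb Z/p)^2$ and let $C$ be a $G$-module. Suppose that $\hat H^*(H,C)=0$ for every subgroup $H$ of order $p$, and that $\hat H^{-1}(G,C)=0$. Then $\hat H^0(G,C)=0$.*

*Proof.* Put $R=\mathbb Z_{(p)}$. By a *lattice* we mean an $R[G]$-module that is free of finite rank over $R$. For a lattice $\Lambda$, put
$$h^j(\Lambda)=\hat H^j(G,\Lambda\otimes_{\mathbb Z}C).$$
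Short exact sequences of lattices give long exact sequences for $h^*$. We have $h^j(R)=\hat H^j(G,C)$. By Shapiro's lemma, $h^*$ vanishes on $R[G]$, and on $R[G/H]$ when $|H|=p$.

For such a subgroup $H$, let $O_H\cong R[\zeta_p]$ be the quotient of $R[G/H]$ by its norm element. As a module, $O_H$ is also isomorphic to the augmentation ideal of $R[G/H]$. The two resulting exact sequences give
$$h^{j-1}(R)\cong h^j(O_H)\cong h^{j+1}(R).$$
Hence $h^j(R)=0$ for odd $j$, and $h^j(O_H)=0$ for even $j$.

Every lattice $\Lambda$ with $\Lambda^G=0$ has a filtration whose successive quotients have the form $O_H$. To see this, intersect $\Lambda$ with a composition series of $\Lambda\otimes\mathbb Q$, and use that $R[\zeta_p]$ is a discrete valuation ring.

Apply this to $J=\ker(R[G]\to R[G/H])$. This lattice is nonzero, and it satisfies $J^G=0$ and $h^*(J)=0$. The filtration gives an exact sequence
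$$0\to O_{H'}\to J\to\Lambda\to0$$
with $h^0(\Lambda)=0$. Therefore $h^0(R)\cong h^1(O_{H'})$ embeds in $h^1(J)=0$. ∎

The next lemma is Tate's splitting module construction, applied to a family of classes.

**Lemma 5.** *Let $M/F$ be a Galois extension with abelian group $G$ of order $n$. Let $(\alpha_i)_{i\in I}$ be a family in $\operatorname{Br}(M/F)$ that is linearly independent over $\mathbb Z/n$. Let $T=\bigoplus_I\mathbb Ze_i$, with trivial $G$-action. There is a $G$-module $C$ with exact sequences, for all subgroups $H\subset G$,*
$$\cdots\to\hat H^j(H,T)\to\hat H^{j+2}(H,M^*)\to\hat H^j(H,C)\to\hat H^{j+1}(H,T)\to\cdots,$$
*where the first map is given, up to sign, by cup product with the restrictions of the $\alpha_i$. Moreover,*
$$\hat H^{-2}(G,C)\cong\operatorname{coker}\big(G\otimes T\to F^*/N(M/F)\big),$$
$$\hat H^{-1}(G,C)=0,\qquad \hat H^0(G,C)\cong\operatorname{Br}(M/F)/\langle\alpha_i\rangle.$$

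*Proof.* Shifting dimension twice gives a module $D$ with $\hat H^j(H,D)\cong\hat H^{j+2}(H,M^*)$, compatibly with restriction and cup products. Representatives in $D^G$ of the $\alpha_i$ define a map $T\to D$. Combine it with the embedding $T\to T\otimes\mathbb Z[G]$ given by the norm element, and let $C$ be the cokernel of
$$T\hookrightarrow D\oplus(T\otimes\mathbb Z[G]).$$
This gives the exact sequences.

The remaining assertions follow from four facts: $\hat H^{\pm1}(G,T)=0$; $\hat H^{-2}(G,T)=G\otimes T$; $H^1(G,M^*)=0$; and the map $\hat H^0(G,T)=T/nT\to\operatorname{Br}(M/F)$ is injective. ∎

## 4. Consequences of condition (ii)

Let $\mathcal E$ be the maximal abelian $p$-extension of $E$. In §§4–5, the letters $F$, $L$ and $M$ denote finite extensions of $E$ inside $\mathcal E$. Put
$$A(F)=\operatorname{Br}(\mathcal E/F),\qquad X(F)=X(\mathcal E/F).$$
Then $A(E)=A$, because an extension of degree prime to $p$ is injective on $p$-primary Brauer classes.

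For $\chi\in X(F)$, let $N(\chi)$ and $\operatorname{Br}(\chi)$ be the norm group and relative Brauer group of the corresponding cyclic extension. The map $x\mapsto(\chi,x)$ induces an isomorphism $F^*/N(\chi)\cong\operatorname{Br}(\chi)$. In particular, $\operatorname{Br}(p\chi)=p\operatorname{Br}(\chi)$.

Say that $F$ has *property* (Q) if $\operatorname{Br}(L/F)=A(F)[p]$ for every extension $L/F$ of degree $p$ in $\mathcal E$. The following is a relative version of properties established by Chipchakov for $p$-quasilocal fields; compare [Ch, Proposition 2.2].

**Proposition 6.** *Suppose that $F$ has property (Q), and let $[L:F]=p$.*

*(a) The map $\operatorname{res}:A(F)\to A(L)$ is surjective. The map $\operatorname{cor}:A(L)\to A(F)$ is injective, with image $pA(F)$.*

*(b) If $[M:F]=p^2$, then $p\operatorname{Br}(M/F)=A(F)[p]$ and $\operatorname{Br}(M/F)=A(F)[p^2]$.*

*(c) The field $L$ has property (Q).*

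*Proof.* (a) Let $\gamma$ generate $\operatorname{Gal}(L/F)$. We have $H^3(\langle\gamma\rangle,L^*)=0$ by periodicity and Hilbert's Theorem 90. By the Hochschild–Serre sequence, every $\gamma$-invariant element of $A(L)$ is therefore $\operatorname{res}\alpha$ for some $\alpha\in A(F)$. If its corestriction $p\alpha$ vanishes, then $\operatorname{res}\alpha=0$ by (Q).

Thus the kernel of $\operatorname{cor}$ on $A(L)$ has no nonzero invariants. A $p$-group acting on a nonzero $p$-primary torsion group has nonzero invariants, so this kernel is zero. It contains $(\gamma-1)A(L)$. Hence all of $A(L)$ is invariant, and (a) follows.

(b) Put $\Omega=\operatorname{Br}(M/F)$. Then $A(F)[p]\subset\Omega\subset A(F)[p^2]$, so it suffices to prove $p\Omega=\Omega[p]$. If $M/F$ is cyclic, this follows from (Q) and $p\operatorname{Br}(\chi)=\operatorname{Br}(p\chi)$.

Suppose that $G=\operatorname{Gal}(M/F)\cong(\mathbb Z/p)^2$. Lift a basis of $\Omega/\Omega[p]$ to elements $\alpha_i\in\Omega$. These are independent over $\mathbb Z/p^2$. Let $T$ and $C$ be as in Lemma 5.

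For $H\subset G$ of order $p$, the restriction $\Omega\to\operatorname{Br}(M/M^H)$ is surjective by (a), and its kernel is $\Omega[p]$ by (Q). So $\hat H^0(H,T)\to H^2(H,M^*)$ is bijective. The exact sequence of Lemma 5 gives $\hat H^{-1}(H,C)=\hat H^0(H,C)=0$. By periodicity, $\hat H^*(H,C)=0$.

Lemma 4 now gives $\hat H^0(G,C)=0$. Hence $\Omega$ is free over $\mathbb Z/p^2$ on the $\alpha_i$, and $p\Omega=\Omega[p]$.

(c) Let $\beta\in A(L)[p]$, and write $\beta=\operatorname{res}\alpha$ using (a). Then $p^2\alpha=\operatorname{cor}(p\beta)=0$. By (b), every extension of $L$ of degree $p$ in $\mathcal E$ splits $\alpha$, and hence $\beta$. ∎

Assume (ii). By induction, every $F$ has property (Q), and every map $\operatorname{cor}:A(M)\to A$ is injective. Since $\operatorname{cor}\circ\operatorname{res}$ is multiplication by $n=[M:E]$, we get

$$\operatorname{Br}(M/E)=A[n].\tag{12}$$

We also claim that

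$$A(F)[p^k]\subset pA(F)\quad\text{if $F$ has an extension of degree $p^{k+1}$ in $\mathcal E$.}\tag{13}$$

This is trivial for $k=0$, and follows from Proposition 6(b) for $k=1$. For $k\ge2$, choose a subextension $L/F$ of degree $p$. By induction, $A(L)[p^{k-1}]\subset pA(L)$. Applying corestriction gives $(pA(F))[p^{k-1}]\subset p^2A(F)$. So if $\alpha\in A(F)[p^k]$, then $p\alpha\in p^2A(F)$, and
$$\alpha\in pA(F)+A(F)[p]=pA(F).$$

**Proof that (ii) ⇔ (iii).** Taking $[M:E]=p$ shows that (iii) implies (ii).

Assume (ii). We prove by induction on $[M:F]$ that
$$r_{M/F}:F^*/N(M/F)\to\operatorname{Hom}(X(M/F),A(F))$$
is bijective for all $F\subset M$. For $M\neq F$, choose $L\subset M$ of degree $p$ over $F$. The projection formula gives a commutative diagram with exact rows:

$$\begin{array}{ccccccccc}
&&L^*/N(M/L)&\xrightarrow{N_{L/F}}&F^*/N(M/F)&\to&F^*/N(L/F)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
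0&\to&\operatorname{Hom}(X(M/L),A(F))&\to&\operatorname{Hom}(X(M/F),A(F))&\to&\operatorname{Hom}(X(L/F),A(F)).
\end{array}$$

The right vertical map is bijective by (Q). The left one is $r_{M/L}$ followed by corestriction. It is bijective by induction, Proposition 6(a) and (13). Hence the middle map is bijective. ∎

**Proof that (iii) ⇒ (i).** By (iii), $N(M/E)$ is the annihilator of $X(M/E)$ under the pairing $(\chi,x)$. This gives (1).

For (2), put $X_i=X(M_i/E)$ and let $x\in N(M_1\cap M_2/E)$. There is a homomorphism $X_1+X_2\to A$ that equals $(\,\cdot\,,x)$ on $X_1$ and vanishes on $X_2$. By (iii), it is $(\,\cdot\,,y)$ for some $y\in E^*$. Then $y\in N(M_2/E)$ and $x/y\in N(M_1/E)$. The opposite inclusion in (2) always holds.

Finally, suppose that $N(M_1/E)=N(M_2/E)$. By (1) and (iii), $\operatorname{Hom}((X_1+X_2)/X_i,A)=0$ for $i=1,2$. Since $A[p]\ne0$, this forces $X_1=X_2$. ∎

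**Proof of Theorem B(3).** The first assertion is (12). If $\chi\in X(E)$ has order $p^k>1$, then
$$p^{k-1}A[p^k]=p^{k-1}\operatorname{Br}(\chi)=A[p].$$
So $A[p^k]$ is free over $\mathbb Z/p^k$, of rank $\dim_{\mathbb F_p}A[p]$. Now decompose $X(M/E)$ into cyclic groups and apply (iii). ∎

## 5. The converse

Throughout this section, $E$ admits local $p$-CFT. We will twice use the following fact: if $\gamma$ has $p$-power order, then $\gamma-1$ is nilpotent on any $\langle\gamma\rangle$-module killed by a power of $p$.

The next lemma extends [Ch, Proposition 3.3].

**Lemma 7.** *Let $F/E$ be cyclic, possibly trivial. If $\chi,\psi\in X(F)$ have the same order and $\langle\chi\rangle\cap\langle\psi\rangle=0$, then $\operatorname{Br}(\chi)=\operatorname{Br}(\psi)$.*

*Proof.* The hypotheses imply $\langle\chi\rangle\cap\langle\psi-\chi\rangle=0$. So the extensions $M_1$ and $M_2$ of $F$ defined by $\chi$ and $\psi-\chi$ intersect in $F$. Both are abelian over $E$.

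By (2), for each $x\in F^*$ there are $x_i\in N(M_i/F)$ with $N_{F/E}(x)=N_{F/E}(x_1x_2)$. Put $Y=F^*/N(\chi)N(\psi-\chi)$, and let $\gamma$ generate $\operatorname{Gal}(F/E)$. Hilbert's Theorem 90 gives $Y=(\gamma-1)Y$. Hence $Y=0$.

So every $x\in F^*$ can be written as $x=yz$ with $y\in N(\psi-\chi)$ and $z\in N(\chi)$. Then $(\chi,x)=(\chi,y)=(\psi,y)$. This proves one inclusion, and the other follows by symmetry. ∎

In particular, $\operatorname{Br}(L/E)$ is the same for all cyclic extensions $L/E$ of degree $p$. It is nonzero, because $N(L/E)\ne N(E/E)$.

### 5.1. The primes $p\le7$

By [MS], [Me], [Ma], Albert's theorem and Theorem A, the statement $(\mathrm C_p)$ holds. Thus $\operatorname{Br}(L/E)=\operatorname{Br}(E)[p]\neq0$ for every cyclic $L/E$ of degree $p$. This proves that (i) implies both (ii) and (iv). Conversely, (iv) and $(\mathrm C_p)$ imply (ii). Together with §4, this proves Theorem B(1).

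### 5.2. Arbitrary primes

It remains to prove (i) ⇒ (ii) when $p$ is odd and $\operatorname{Gal}(E(p)/E)\not\cong\mathbb Z_p$.

By a theorem of Whaples [W, Theorem 2], a field with a cyclic extension of odd prime degree $p$ has a $\mathbb Z_p$-extension. Fix one, $E_\infty=\bigcup E_k$, with $[E_k:E]=p^k$. Choose generators $\theta_k$ of $X(E_k/E)$ with $p\theta_{k+1}=\theta_k$. The group $\Theta=\bigcup\langle\theta_k\rangle$ is divisible, so
$$X(E)=\Theta\oplus X'$$
for some subgroup $X'$. Since $\operatorname{Gal}(E(p)/E)$ is not procyclic, $X'\ne0$.

For each $M$, put
$$W(M)=\operatorname{Br}(ME_\infty/M)=\bigcup_k\operatorname{Br}(\theta_k|_M),\qquad W=W(E).$$
These groups are divisible, and they are preserved by restriction and corestriction. We will show that $W[p]=\operatorname{Br}(\theta_1)$ and that $A=W$. By Lemma 7, this gives (ii).

**Step 1: $W[p^k]=\operatorname{Br}(\theta_k)$ for all $k\geq1$.**

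Choose $\psi\in X'$ of order $p$. Suppose that $(\theta_j,x)$ is killed by $p$, where $j\ge1$. Then $x\in N(p\theta_j)$. Since
$$\langle\theta_j\rangle\cap\langle\theta_j+\psi\rangle=\langle p\theta_j\rangle,$$
axiom (2) gives $x=yz$ with $y\in N(\theta_j+\psi)$ and $z\in N(\theta_j)$. Hence
$$(\theta_j,x)=-(\psi,y)\in\operatorname{Br}(\psi)=\operatorname{Br}(\theta_1).$$
This proves the case $k=1$.

If $k\geq2$ and $\beta\in W[p^k]$, then by induction $p\beta\in\operatorname{Br}(\theta_{k-1})=p\operatorname{Br}(\theta_k)$. So $\beta\in\operatorname{Br}(\theta_k)+W[p]=\operatorname{Br}(\theta_k)$.

**Step 2: if $X(M/E)\subset X'$, then $\operatorname{cor}:W(M)\to W$ is injective.**

Let $U(M)$ be the kernel, and put $Y_k=\operatorname{Br}(ME_k/M)$. Since $M\cap E_k=E$, axiom (2) gives $E^*=N(M/E)N(\theta_k)$. By the projection formula and Step 1,

$$\operatorname{cor}(Y_k)=W[p^k].\tag{14}$$

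It follows that $U(M)$ is divisible. Indeed, write $\beta\in U(M)$ as $p\beta'$ with $\beta'\in W(M)$. Then $\operatorname{cor}\beta'\in W[p]$. By (14), we can subtract an element of $Y_1$ from $\beta'$ to make its corestriction zero, and this does not change $p\beta'$.

*Suppose first that $M/E$ is cyclic* of degree $p^j$, defined by $\chi\in X'$. Let $\gamma$ generate its Galois group, and put $U_k=U(M)\cap Y_k$.

The restrictions of $\chi$ and $\theta_{k+j}$ to $E_k$ both have order $p^j$, and they generate subgroups with zero intersection. By Lemma 7,
$$\operatorname{Br}(ME_k/E_k)=\operatorname{Br}(E_{k+j}/E_k).$$
Thus $ME_k$ splits $W[p^{k+j}]$. The restriction of $W[p^{k+j}]$ to $M$ is therefore a subgroup of $Y_k$ fixed pointwise by $\gamma$. Its corestriction is $p^jW[p^{k+j}]=W[p^k]$. Consequently,

$$Y_k=Y_k^{\gamma}+U_k.\tag{15}$$

On the other hand, suppose that $(\theta_k|_M,x)\in U_k$. By (1),
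$$N_{M/E}(x)\in N(E_k/E)\cap N(M/E)=N(ME_k/E).$$
By Hilbert's Theorem 90, $x$ is the product of a norm from $ME_k$ and an element $\gamma(z)/z$ with $z\in M^*$. Using (15), we obtain
$$U_k\subset(\gamma-1)Y_k=(\gamma-1)U_k.$$
Hence $U_k=0$ for all $k$, and $U(M)=0$.

*In general*, put $G=\operatorname{Gal}(M/E)$ and let $\beta\in U(M)$. For a subgroup $H$ with $G/H$ cyclic, we have $\operatorname{cor}_{M/M^H}\beta\in U(M^H)=0$. Restricting back to $M$ shows that $\sum_{h\in H}h$ kills $\beta$.

These elements $\sum_{h\in H}h$ generate the unit ideal of $\mathbb Q[G]$, because every character of $G$ is trivial on one such $H$. So a fixed nonzero integer kills $U(M)$. Since $U(M)$ is divisible, it is zero.

**Step 3: $A=W$.**

The field $\mathcal E$ is the directed union of the fields $M'=ME_k$ with $X(M/E)\subset X'$. Fix one of them, and put
$$G=\operatorname{Gal}(M'/E),\qquad n=|G|=[M:E]p^k.$$

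If $\beta\in W[n]$, then $\operatorname{cor}_{M/E}\beta_M\in W[p^k]$. By (14) and Step 2, $\beta_M\in Y_k$. Thus $W[n]\subset\operatorname{Br}(M'/E)$.

Since $W$ is divisible, $W[n]$ has a basis $(\alpha_i)$ over $\mathbb Z/n$. Let $T$ and $C$ be the modules attached to this basis by Lemma 5.

By Lemma 7, $\operatorname{Br}(\chi)\subset W$ for every $\chi\in X'$. The same then holds for every $\chi\in X(E)=\Theta\oplus X'$. We therefore have maps
$$G\otimes T\longrightarrow E^*/N(M'/E)\xrightarrow{\ r_{M'/E}\ }\operatorname{Hom}(X(M'/E),W[n]).$$
The second map is injective by (1), because $M'$ is a compositum of cyclic extensions.

To compute the composite, let $\delta\chi\in H^2(G,\mathbb Z)$ be the class of a character $\chi$. Then $(\chi,x)=x\cup\delta\chi$. For $\gamma\in G=\hat H^{-2}(G,\mathbb Z)$, we have
$$\gamma\cup\delta\chi=\pm n\chi(\gamma)\in\mathbb Z/n=\hat H^0(G,\mathbb Z);$$
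see [Se, Ch. XI, §3 and Appendix]. Here multiplication by $n$ identifies $\frac1n\mathbb Z/\mathbb Z$ with $\mathbb Z/n$. So, up to sign, the composite is
$$\gamma\otimes e_i\longmapsto\big(\chi\mapsto n\chi(\gamma)\,\alpha_i\big).$$
This is an isomorphism by duality for finite abelian groups. Hence $G\otimes T\to E^*/N(M'/E)$ is surjective.

Lemma 5 now gives $\hat H^{-2}(G,C)=\hat H^{-1}(G,C)=0$. A module over a finite $p$-group whose Tate cohomology vanishes in two consecutive degrees is cohomologically trivial [Se, Ch. IX, Theorem 8]. Therefore $\hat H^0(G,C)=0$, which means that $\operatorname{Br}(M'/E)=W[n]$.

Taking the union over all $M'$ gives $A=W$. This completes the proof of Theorem B. ∎

### 5.3. Proof of Corollary C

The condition is necessary: if $E$ is $p$-quasilocal and $p\in P(E)$, any cyclic extension of degree $p$ splits every algebra of index $p$.

Conversely, assume the condition and let $p\in P(E)$. We have $\operatorname{Br}(E)_p\ne0$ by the remark after Lemma 7. If $p\le7$, then $E$ is $p$-quasilocal by Theorem B(1).

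Let $p\ge11$. If $\operatorname{Gal}(E(p)/E)\not\cong\mathbb Z_p$, every class of index $p$ lies in $A[p]$. By Theorem B(2), it is split by every cyclic extension of degree $p$. If $\operatorname{Gal}(E(p)/E)\cong\mathbb Z_p$, there is only one such extension, and the same conclusion holds by hypothesis. A splitting field of degree $p$ embeds in a division algebra of index $p$, so $E$ is $p$-quasilocal. ∎
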